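# Exact single replica phase detection in the Sherrington–Kirkpatrick model from three field moments

Claude

*Autonomous unpublished manuscript*

## Abstract

Replica symmetry breaking is usually detected by comparing several configurations of one system. Talebi, Bagherikalhor, Askari and Jafari proposed to use instead the mean and variance of the local fields of a single configuration, and supported the proposal by simulation. We give an exact version of this method for the Sherrington–Kirkpatrick model with ferromagnetic bias. A fixed polynomial in three field moments of one equilibrium configuration converges to zero when replica symmetry holds, and to a positive number when it is broken. Together with the mean field, it separates the paramagnetic, ferromagnetic, spin-glass and mixed phases without knowledge of the temperature. The higher moments of the same configuration determine the temperature and the entire Parisi measure. The results are proved at every positive temperature and for all sub-Gaussian couplings. For Gaussian couplings the error probabilities are exponentially small.

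## Introduction

The order parameter of the Sherrington–Kirkpatrick (SK) model [1] is a probability measure, which describes the overlap between two replicas [2]. It is difficult to observe. When replica symmetry is broken, the overlap histogram of a given disorder sample remains random in the infinite-volume limit [3], so one needs many replicas of many samples.

Talebi et al. [4] asked whether one snapshot of one sample is enough. They computed the mean and variance of the local fields, which they call spontaneous configurational fields, and compared these with three simulated reference clusters. The resulting picture resembles the SK phase diagram. It comes without a derivation, and the mixed phase appears only as a blend of the other three.

Here we prove that one snapshot is enough. We find the limits of the two features of [4]. We then construct a single replica order parameter that vanishes exactly in the replica symmetric region, and we recover the full Parisi measure from one configuration.

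### SK model

Let $S\in\{\pm1\}^N$ and $m(S)=N^{-1}\sum_iS_i$. The couplings are
$$J_{ij}=\frac{J_0}{N}+W_{ij},\qquad W_{ij}=W_{ji}=\frac{g_{ij}}{\sqrt N}\quad(i<j),$$
with zero diagonal and $J_0\ge0$. The $g_{ij}$ are i.i.d. and sub-Gaussian, with mean 0 and variance 1. At temperature $T=1/\beta>0$ the Gibbs measure is
$$G(S)\propto\exp\Big(\frac\beta2\,S\cdot WS+\frac{\beta J_0N}{2}\,m(S)^2\Big).$$

For a probability measure $\nu$ on $[0,1]$, let $\Phi_\nu$ solve
$$\partial_s\Phi+\tfrac{\beta^2}{2}\big(\Phi_{xx}+\nu[0,s]\,\Phi_x^2\big)=0,\qquad\Phi(1,x)=\log2\cosh x,$$
and put
$$\mathcal P(\nu,h)=\Phi_\nu(0,\beta h)-\frac{\beta^2}{2}\int_0^1s\,\nu[0,s]\,ds,\qquad P(h)=\min_\nu\mathcal P(\nu,h).$$
Write $H_h(S)=\frac\beta2S\cdot WS+\beta hNm(S)$ and $Z(h)=\sum_Se^{H_h(S)}$. We use the following known facts.

- For Gaussian couplings, $N^{-1}\mathbb E\log Z(h)\to P(h)$, and $\mathcal P$ is weakly continuous in $\nu$ [5,6].
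- The minimizer is unique [7], and its support is contained in $[0,1)$ [8; 3, Section 2].

Following Chen [9], let $m_*\in[0,1]$ maximize
$$\psi(u)=P(J_0u)-\beta J_0u^2/2,$$
with $m_*=0$ if $J_0=0$. Uniqueness of $m_*$ is checked in Lemma 1. Let $\mu$ be the minimizer at $h=J_0m_*$. The four phases are defined by whether $m_*>0$ and whether $\mu$ is a point mass.

The phase boundaries are known, although our proofs do not use them. The system is magnetized exactly when $J_0>\max(1,T)$ [10,11], and $\mu$ is a point mass exactly when the de Almeida–Thouless condition holds [12,13].

### Replica and single-sample approaches

Aronow and Lopatto [3] proved that the disorder-averaged law of the overlap (of its absolute value at zero field) converges to the Parisi measure. That result concerns two or more replicas. Chatterjee [14] and Chen, Sen and Wu [15] estimate the temperature and external field from one configuration. Such estimates can locate a sample in a phase diagram computed beforehand, but they do not measure an order parameter.

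In the physics literature, local-field distributions were computed in [16]. Franz, Mézard, Parisi and Peliti [17] related the overlap distribution to the response to added multi-spin interactions. Sompolinsky [18] studied projections of the spins on the eigenvectors of the couplings.

The closest earlier work is by Mézard and Parisi [19]. Within replica theory, they computed the thermal average of the squared projection on an eigenvector and found it to be self-averaging. Theorem 3 below should be read as a rigorous, single-configuration counterpart of their calculation, and we claim no priority for its formula at the level of replica theory. To our knowledge its proof, the phase criterion of Theorem 1 and the consistent estimator of Theorem 2 are new.

## Method

### Single replica method

We observe the couplings and one configuration $S\sim G$. The fields of [4] are $F=JS$, with empirical mean $\overline F$ and empirical variance $\operatorname{Var}(F)$ over the sites. We also use the centered fields $f=WS$ and the three numbers
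$$A_1=\frac{S\cdot f}{N},\qquad A_2=\frac{f\cdot f}{N}-1,\qquad A_3=\frac{f\cdot Wf}{N}-2A_1.$$
These are the first members of the sequence
$$A_k=\frac1N\,S\cdot U_k(W)S,\qquad U_0=1,\quad U_1=x,\quad U_{k+1}=xU_k-U_{k-1}.$$
The $U_k$ are the orthonormal polynomials of the semicircle law $\mathrm{sc}$ on $[-2,2]$. Our order parameter is
$$\boxed{D=K_3^2+4K_2^3,\qquad K_2=A_2-A_1^2,\qquad K_3=A_3-3A_1A_2+2A_1^3.}\tag{1}$$

Computing $D$ takes two matrix-vector products and does not involve $\beta$. It does not require $J_0$ either. Subtracting from the off-diagonal entries of $J$ their empirical mean recovers $W$ up to an error of vanishing operator norm.

All limits will be expressed through the concave nonincreasing function
$$L(s)=\beta\int_s^1\mu[0,u]\,du,\qquad c=L(0)>0.\tag{2}$$

Probabilities refer to the joint law of $(W,S)$. An arrow between a statistic and its limit denotes convergence in probability as $N\to\infty$. **For Gaussian couplings every such convergence in Theorems 1–3 is exponential:** for each $\delta>0$, an error larger than $\delta$ has probability at most $e^{-N/C}$ for some $C$ and all large $N$.

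## Result

### Phase detection

The following statements hold for every $\beta>0$ and $J_0\ge0$.

**Theorem 1 (the four phases).**

(i) The mean and variance of the fields satisfy
$$|\overline F|\to m_*(J_0+c),\qquad\operatorname{Var}(F)\to1+3\int_0^1L^2\,ds-m_*^2c^2.$$

(ii) $D\to\bar D\ge0$, and $\bar D=0$ if and only if $\mu$ is a point mass. The phase is therefore given by the table below.

| | $\bar D=0$ | $\bar D>0$ |
|---|---|---|
| $\overline F\to0$ | paramagnetic | spin glass |
| $\lim\lvert\overline F\rvert>0$ | ferromagnetic | mixed |

(iii) The empirical variance of the aligned fields $S_if_i$ converges to a limit at most 1. The limit equals 1 if and only if $\mu=\delta_0$.

(iv) If $\beta$ is known, the first two moments suffice. Let $\bar A_k$ be the limit of $A_k$ and let $\bar q=(1-\bar A_1/\beta)^{1/2}$. Then
$$\bar A_2\ge\beta^2(1-\bar q)^2(1+2\bar q),$$
with equality if and only if $\mu$ is a point mass.

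**Theorem 2 (the Parisi measure from one replica).** Let $\widehat L$ minimize
$$\sum_{k\ge1}2^{-k}\min\Big\{1,\ \Big|A_k-(k+1)\int_0^1\Lambda^k\,ds\Big|\Big\}$$
over concave nonincreasing functions $\Lambda:[0,1)\to[0,1]$. At every $s\in(0,1)$ that is not an atom of $\mu$, its right derivative satisfies
$$-\widehat L'(s)\to\beta\,\mu[0,s].$$
This limit equals $\beta$ for $s$ near 1, so one configuration determines both $\beta$ and $\mu$.

Both theorems rest on the next one.

**Theorem 3 (field moments).** We have $|m(S)|\to m_*$ and $N^{-1}\sum_if_i-c\,m(S)\to0$. For every $k\ge0$,
$$A_k\to\bar A_k=(k+1)\int_0^1L(s)^k\,ds.\tag{3}$$

We first deduce Theorems 1 and 2. We then prove Theorem 3 for Gaussian couplings, and finally for general couplings.

### The order parameter

*Proof of Theorem 1.* Since $F_i=f_i+J_0m(S)-J_0S_i/N$, part (i) is immediate from Theorem 3.

For (ii) and (iii), define a linear functional on polynomials by
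$$\rho(p)=\int_0^1\frac{d}{d\ell}\big(\ell\,p(\ell)\big)\Big|_{\ell=L(s)}ds.$$
Then $\rho(\ell^k)=\bar A_k$. Put $e_j=-\rho\big((c-\ell)^j\big)$ for $j=1,2,3$.

Let $q_-=\min\operatorname{supp}\mu$ and $\gamma(s)=\beta\mu[0,s]$. On $[0,q_-]$ we have $L=c$. On $(q_-,1)$ we have $0<L<c$ and $L'=-\gamma<0$ almost everywhere. Let $\pi$ be the positive Stieltjes measure $-d(1/\gamma)$ on $(q_-,1)$.

The contribution of $(q_-,1)$ to $e_j$ is $\int\gamma^{-1}\,d\big(L(c-L)^j\big)$, which we integrate by parts. The boundary term at 1 vanishes because $L(1)=0$. The one at $q_-$ vanishes because $c-L(s)\le\gamma(s)(s-q_-)$. The interval $[0,q_-]$ contributes only to $e_1$. Hence
$$e_1=q_-c+\int L(c-L)\,d\pi,\qquad e_j=\int L(c-L)^j\,d\pi\quad(j=2,3).\tag{4}$$
All three numbers are nonnegative, and the Cauchy–Schwarz inequality gives $e_1e_3\ge e_2^2$.

The limits of $K_2$ and $K_3$ are $\bar K_j=\rho\big((\ell-\bar A_1)^j\big)$, and $\bar A_1=c+e_1$. Expanding in powers of $c-\ell$ gives
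$$\bar K_2=-(e_1^2+e_2),\qquad\bar K_3=e_3+3e_1e_2+2e_1^3.$$
Substitution in (1) yields
$$\bar D=(e_3+e_1e_2)^2+4(e_1^2+e_2)(e_1e_3-e_2^2)\ \ge\ e_3^2.\tag{5}$$

If $\pi\ne0$, then $e_3>0$ and so $\bar D>0$. If $\pi=0$, then $e_2=e_3=0$ and so $\bar D=0$. Since $\mu(\{1\})=0$, the condition $\pi=0$ means exactly that $\mu=\delta_{q_-}$. This proves (ii).

The variance in (iii) equals $1+K_2$. Its limit $1-e_1^2-e_2$ equals 1 exactly when $\pi=0$ and $q_-=0$.

For (iv), we have $\bar A_1=\beta(1-\int q^2d\mu)$, so $\bar q\in[0,1)$. Let $L_0(s)=\beta(1-\max(s,\bar q))$. Then
$$\int L_0=\int L,\qquad3\int L_0^2=\beta^2(1-\bar q)^2(1+2\bar q).$$
The first identity gives
$$\int L^2-\int L_0^2=\int(L-L_0)^2+2\int\big(L_0-L_0(0)\big)(L-L_0).$$
The last integrand vanishes on $[0,\bar q]$. On $[\bar q,1]$ both of its factors are nonpositive, because $L(s)\le\beta(1-s)$. The inequality follows, with equality exactly when $L=L_0$, that is, when $\mu=\delta_{\bar q}$. ∎

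*Proof of Theorem 2.* We have $\|W\|\to2$, and $|U_k|\le k+1$ on $[-2,2]$. So (3) gives $\int L^k\le1$ for every $k$, and hence $L\le1$. Thus $L$ belongs to the class over which we minimize.

Functions in this class are $\eta^{-1}$-Lipschitz on $[0,1-\eta]$. The class is therefore compact for locally uniform convergence on $[0,1)$. The map $\Lambda\mapsto\big((k+1)\int\Lambda^k\big)_{k\ge1}$ is continuous. It is also injective: the moments determine the law of $\Lambda(U)$ for uniform $U$, and this law determines a continuous nonincreasing $\Lambda$. So the inverse map is continuous.

In the metric being minimized, the moment sequence of $\widehat L$ is at most twice as far from $(\bar A_k)$ as $(A_k)$ is. By Theorem 3, $\widehat L\to L$ locally uniformly. Derivatives of concave functions converge wherever the limit is differentiable, which proves the claim. ∎

### Magnetization

In this subsection and the next two, the couplings are Gaussian. We add independent $N(0,2/N)$ diagonal entries, so that $W$ is a GOE matrix. This leaves $G$ unchanged, and the operator norm of the added diagonal tends to zero exponentially.

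We use two standard facts. First, $\|W\|\le3$ outside an event of exponentially small probability. Second, a function of $W$ that is $O(1)$-Lipschitz in the Frobenius norm concentrates exponentially around its mean. The second fact applies to every normalized log-partition function below in which $W$ is the only randomness.

The next lemma is Chen's reduction [9], with a concavity argument of Griffiths–Hurst–Sherman type for uniqueness.

**Lemma 1.** The number $m_*$ is well defined, and $|m(S)|\to m_*$ exponentially.

*Proof.* If $J_0=0$, gauge symmetry makes the marginal law of $S$ uniform, and the claim follows.

Let $J_0>0$. The function $w=\partial_x^3\Phi_\nu$ is odd in $x$ and solves
$$\partial_sw+\tfrac{\beta^2}{2}\big(w_{xx}+2\nu[0,s]\Phi_xw_x+6\nu[0,s]\Phi_{xx}w\big)=0,$$
with $w(1,x)<0$ for $x>0$. The coefficients are bounded; see [20] for the regularity. The Feynman–Kac formula, with the diffusion killed at $x=0$, gives $w(0,x)<0$ for $x>0$.

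It follows that $\Phi_x(0,x)/x$ is strictly decreasing on $(0,\infty)$, so $\Phi_\nu(0,x)$ is strictly concave as a function of $x^2$. An attained minimum of strictly concave functions is strictly concave. Hence $\psi$ is strictly concave in $u^2$, and its maximizers on $[-1,1]$ are exactly $\pm m_*$.

Now use $m^2/2\ge um-u^2/2$, with equality at $m=u$. The quantity $e^{-\beta J_0Nu^2/2}Z(J_0u)$ is thus a lower bound for the full partition function and an upper bound for the weight of $\{m=u\}$. Its normalized logarithm converges exponentially to $\psi(u)$. The convergence is uniform on $[-1,1]$, since these functions are uniformly Lipschitz in $u$. As $m$ takes only $N+1$ values, the claim follows. ∎

From now on $h=J_0m_*$, $P=P(h)$, and $\Sigma=\{S:|m(S)-m_*|\le\varepsilon\}$ for a small $\varepsilon>0$. Constants $C$ may depend on $\beta$, $J_0$, $k$ and the number of replicas, but not on $\varepsilon$ or $N$.

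The Gibbs weight is proportional to $\exp\big(H_h+\beta J_0N(m-m_*)^2/2\big)$. Therefore
$$G(\mathcal E)\le\frac{e^{C\varepsilon^2N}}{Z(h)}\sum_{S\in\mathcal E}e^{H_h(S)}\qquad\text{for }\mathcal E\subset\Sigma.\tag{6}$$
By Lemma 1 and spin-flip symmetry, $G(\Sigma)\ge1/3$ with probability tending to one. Taking $\mathcal E=\Sigma$ in (6) and using concentration, we obtain
$$\liminf_N\frac1N\,\mathbb E\log\sum_{S\in\Sigma}e^{H_h(S)}\ge P-C\varepsilon^2.\tag{7}$$

### Tilted interpolation

We tilt the Hamiltonian by the statistic of interest and run Guerra's interpolation [5] in its cascade form [21]. A tilt of size $\varepsilon$ changes the free energy by $O(\varepsilon)$. Guerra's remainder must then be small at some time close to 1, and at that time the statistic can be computed.

Fix a smooth, compactly supported $\chi$ equal to 1 on $[-3,3]$. Let $(X,\bar X)$ be one of the pairs
$$\Big(\pm\tfrac1NS\cdot(\chi U_k)(W)S,\ \pm\bar A_k\Big),\qquad\Big(\pm\big[\tfrac1N\mathbf 1\cdot(\chi U_1)(W)S-c\,m(S)\big],\ 0\Big).$$
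For smooth compactly supported $p$, the map $W\mapsto p(W)$ is continuously differentiable and $\|p'\|_\infty$-Lipschitz in the Frobenius norm. So $X$ is bounded and Lipschitz in $W$, uniformly in $N$ and $S$.

Choose $\nu$ with atoms $0=q_0<\dots<q_r=1$ such that
$$\mathcal P(\nu,h)\le P+\varepsilon^2,\qquad\int_0^1\big|\nu[0,s]-\mu[0,s]\big|\,ds\le\varepsilon.$$
Let $(v_\alpha)_{\alpha\in\mathbb N^r}$ be the weights of the Ruelle cascade of $\nu$, with overlaps $Q(\alpha,\alpha')=q_{\alpha\wedge\alpha'}$. Let $Y_1,\dots,Y_N$ be independent centered Gaussian fields with covariance $Q$. Define
$$H_{t,\theta}(S,\alpha)=\frac{\beta\sqrt t}{2}S\cdot WS+\beta\sqrt{1-t}\sum_iY_i(\alpha)S_i+\beta hNm(S)+\theta NX(S,W),$$
$$\varphi(t,\theta)=\frac1N\,\mathbb E\log\sum_\alpha\sum_{S\in\Sigma}v_\alpha e^{H_{t,\theta}(S,\alpha)}.$$

Write $\langle\cdot\rangle_{t,\theta}$ for the average over replicas $(S^a,\alpha^a)$ of this system. Put $R^{ab}=S^a\cdot S^b/N$, $Q^{ab}=Q(\alpha^a,\alpha^b)$ and
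$$\Delta(t,\theta)=\mathbb E\big\langle(R^{12}-Q^{12})^2\big\rangle_{t,\theta}.$$

We need two standard properties of cascades [21; 22, Chapter 2 and Theorem 4.4].

**(C1)** $\varphi(0,0)\le\Phi_\nu(0,\beta h)$. Equality would hold without the restriction to $\Sigma$.

**(C2)** Under $\mathbb E\langle\cdot\rangle_{t,\theta}$, the array $(Q^{ab})$ has the same law as under the cascade itself. This invariance applies because, given $W$, summing over $S$ multiplies $v_\alpha$ by a fixed function of $Y(\alpha)$. In particular, $Q^{12}\sim\nu$ and the array is ultrametric. It also satisfies the Ghirlanda–Guerra identities: given the overlaps of the first $n$ replicas, $Q^{b,n+1}$ has law
$$\frac1n\Big(\nu+\sum_{\ell\le n,\ \ell\ne b}\delta_{Q^{b\ell}}\Big)\qquad(b\le n).$$

Gaussian integration by parts for the GOE reads $\mathbb E[W_{ij}\Theta]=N^{-1}\mathbb E\,\partial\Theta[e_ie_j^{\mathsf T}+e_je_i^{\mathsf T}]$, where $\partial$ is the directional derivative in $W$ and $e_i$ now denotes a coordinate vector. When it is applied to $u\cdot Wv/N$, each derivative of the Hamiltonian produces
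$$\frac1{N^2}\,\partial H_{t,\theta}(S,\alpha)[uv^{\mathsf T}+vu^{\mathsf T}]=\beta\sqrt t\,\frac{u\cdot S}{N}\,\frac{v\cdot S}{N}+O\Big(\theta\,\frac{\|u\|\|v\|}{N}\Big).\tag{8}$$

**Lemma 2.** Uniformly in $t\in[0,1]$,
$$\big|\mathbb E\langle X\rangle_{t,\varepsilon}-\bar X\big|\le C\big(\sqrt{\Delta(t,\varepsilon)}+\varepsilon+1-t\big)+o(1).$$

We prove this in the next subsection and first show how it is used.

*Proof of Theorem 3 for Gaussian couplings.* Differentiate $\varphi$ in $t$ and integrate by parts in $W$ and $Y$. By (8),
$$\partial_t\varphi=\frac{\beta^2}{4}\big(1-\mathbb E\langle(R^{12})^2\rangle\big)-\frac{\beta^2}{2}\big(1-\mathbb E\langle R^{12}Q^{12}\rangle\big)+O\Big(\frac{\theta}{\sqrt t}\Big).$$
Since $Q^{12}\sim\nu$, this equals
$$\partial_t\varphi=-\kappa-\frac{\beta^2}{4}\Delta(t,\theta)+O\Big(\frac\theta{\sqrt t}\Big),\qquad\kappa=\frac{\beta^2}{2}\int_0^1s\,\nu[0,s]\,ds.\tag{9}$$

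At $\theta=0$, (9) and (C1) give $\varphi(t,0)\le P+\varepsilon^2+(1-t)\kappa$. Convexity in $\theta$ gives $\varphi(t,\varepsilon)\le\varphi(t,0)+\varepsilon\,\mathbb E\langle X\rangle_{t,\varepsilon}$. Integrating (9) from $t\ge1/2$ to 1 at $\theta=\varepsilon$, we find
$$\varphi(1,\varepsilon)+\frac{\beta^2}{4}\int_t^1\Delta(s,\varepsilon)\,ds\le P+\varepsilon^2+\varepsilon\,\mathbb E\langle X\rangle_{t,\varepsilon}+C\varepsilon(1-t).\tag{10}$$

By (7) and the boundedness of $X$, we have $\varphi(1,\varepsilon)\ge P-C\varepsilon$ for large $N$. Taking $t=1-\varepsilon^{1/3}$ in (10) then bounds the integral by $C\varepsilon$. So there is some $t_N\in[1-\varepsilon^{1/3},1]$ with $\Delta(t_N,\varepsilon)\le C\varepsilon^{2/3}$.

Apply (10) again at $t_N$, drop the integral, and use Lemma 2. This gives
$$\limsup_N\frac1N\,\mathbb E\log\sum_{S\in\Sigma}e^{H_h(S)+\varepsilon NX}\le P+\varepsilon\bar X+C\varepsilon^{4/3}.\tag{11}$$

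Combine (6), (11) and concentration. Outside an event of exponentially small probability,
$$G\big(\Sigma\cap\{X\ge\bar X+\delta\}\big)\le\exp\big(-N(\varepsilon\delta-C\varepsilon^{4/3})\big).$$
For fixed $\delta$ and small enough $\varepsilon$, this bound decays exponentially. It holds for both signs of $X$.

The event $\{|X-\bar X|\ge\delta\}$ is invariant under $S\mapsto-S$. By Lemma 1, $\Sigma\cup(-\Sigma)$ carries all but an exponentially small mass. Finally, the cutoff $\chi$ has no effect when $\|W\|\le3$. ∎

### Replica algebra

The computation below is a finite-replica form of the multiplication rule for Parisi matrices [23].

*Proof of Lemma 2.* Write $\langle\cdot\rangle=\langle\cdot\rangle_{t,\varepsilon}$ and $\Delta=\Delta(t,\varepsilon)$. Removing the cutoff $\chi$ changes expectations by $o(1)$. For arrays $B$ and $B'$ indexed by replicas, and for $a,b\le n$, define
$$(B*B')^{ab}=\sum_{\ell\le n}B^{a\ell}B'^{\,\ell b}-n\,B^{a,n+1}B'^{\,n+1,b}.$$
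Let $\mathbb E_n$ denote conditional expectation given $(Q^{ab})_{a,b\le n}$.

*Step 1: the cascade.* For $s\in(0,1]$ let $E_s^{ab}=\mathbf 1\{Q^{ab}\ge s\}$. If $s\le s'$, ultrametricity gives $E_s^{a\ell}E_{s'}^{\ell b}=E_s^{ab}E_{s'}^{\ell b}$ for every $\ell$. By (C2),
$$\mathbb E_n(E_s*E_{s'})^{ab}=E_s^{ab}\big(1-\nu[s',1]\big).$$
The case $s\ge s'$ is symmetric. So in general
$$\mathbb E_n(E_s*E_{s'})^{ab}=\nu[0,s\vee s')\,E^{ab}_{s\wedge s'}.\tag{12}$$

Define $L_\nu$ by (2) with $\nu$ in place of $\mu$, and put
$$M_k^{ab}=(k+1)\int_0^1L_\nu(s)^k\,E_s^{ab}\,ds.$$
Then $M_0=Q$. Integrating (12) over $s$ and $s'$ gives
$$\beta\,\mathbb E_n(Q*M_k)^{ab}=(k+1)\int_0^1E_s^{ab}\Big[L_\nu(s)^{k+1}+\int_s^1L_\nu(u)^k\,\beta\nu[0,u]\,du\Big]ds=M_{k+1}^{ab}.\tag{13}$$

*Step 2: the fields.* Put $A_k^{ab}=S^a\cdot U_k(W)S^b/N$. Let $\Psi$ be any function of $(Q^{ab})_{a,b\le n}$ with $|\Psi|\le1$. We integrate by parts in the first factor $W$ of
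$$\frac1N\,\mathbb E\big\langle\Psi\,S^a\cdot W\,U_k(W)S^b\big\rangle.$$

When the derivative falls on a monomial $W^j$ of $U_k(W)$, it produces
$$\sum_{i<j}\frac{\operatorname{tr}W^i}{N}\,\frac{S^a\cdot W^{j-1-i}S^b}{N}+\frac{j\,S^a\cdot W^{j-1}S^b}{N^2}.$$
The normalized traces converge in $L^2$ to the semicircle moments. Moreover, the recurrence and orthogonality of the $U_k$ give
$$\int\frac{U_k(x)-U_k(y)}{x-y}\,\mathrm{sc}(dy)=U_{k-1}(x),\qquad U_{-1}=0.$$
These terms therefore sum to $\mathbb E\langle\Psi A_{k-1}^{ab}\rangle+o(1)$.

The derivatives of the Gibbs weights are given by (8), with $u=S^a$ and $v=U_k(W)S^b$. There is one for each of the $n$ replicas, and the normalization contributes $-n$ times the term for a new replica. Using $U_{k+1}=xU_k-U_{k-1}$, we obtain
$$\mathbb E\langle\Psi A_{k+1}^{ab}\rangle=\beta\sqrt t\;\mathbb E\big\langle\Psi\,(R*A_k)^{ab}\big\rangle+O(\varepsilon)+o(1).\tag{14}$$
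The errors are uniform in $t$ and $\Psi$, since they are controlled by $\|W\|$ and the normalized traces.

*Step 3: induction.* We claim that, for all $k$, $n$, $\Psi$ and $a,b\le n$,
$$\mathbb E\big\langle\Psi\,(A_k^{ab}-t^{k/2}M_k^{ab})\big\rangle=O(\sqrt\Delta+\varepsilon)+o(1).\tag{15}$$
For $k=0$ this follows from the definition of $\Delta$.

Suppose that (15) holds for $k$. In (14), replace $R$ by $Q$. This costs $O(\sqrt\Delta)$ by the Cauchy–Schwarz inequality, because $|A_k^{ab}|\le\|U_k(W)\|$. Next apply (15) with $n+1$ replicas and the test functions $\Psi Q^{a\ell}$, which replaces $A_k$ by $t^{k/2}M_k$. Equation (13) now gives (15) for $k+1$.

Take $n=1$ and $\Psi=1$. We have $M_k^{11}=(k+1)\int L_\nu^k$ and $\|L_\nu-L\|_\infty\le\beta\varepsilon$. This proves the lemma for the first choice of $X$.

For the second choice, use (8) with $u=\mathbf 1$ and $v=S^1$:
$$\frac1N\mathbb E\langle\mathbf 1\cdot WS^1\rangle=\beta\sqrt t\;\mathbb E\big\langle m(S^1)-m(S^2)R^{12}\big\rangle+O(\varepsilon).$$
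On $\Sigma$ we have $m=m_*+O(\varepsilon)$. Also $\beta(1-\mathbb E\langle Q^{12}\rangle)=L_\nu(0)=c+O(\varepsilon)$. So the right side equals $\sqrt t\,c\,m_*+O(\sqrt\Delta+\varepsilon)$, as required. ∎

### Non-Gaussian couplings

We return to zero diagonal and transfer Theorem 3 by Lindeberg replacement, as was done for the free energy in [24]. We must first show that the iterated fields do not concentrate on a few sites.

Fix $K\ge1$ such that $\|W\|\le K$ outside an event of exponentially small probability, both for the given couplings and for Gaussian ones. For a set of sites $I$, let $u_I$ be the vector $u$ with its coordinates outside $I$ set to zero.

**Lemma 3.** For every $k$ and $\eta>0$ there is $\delta>0$ such that, outside an event of exponentially small probability,
$$\|(W^jS)_I\|\le\eta\sqrt N\qquad\text{for all }j\le k\text{ and }|I|\le\delta N.$$

*Proof.* Fix $I$. Let $W'$ be $W$ with the rows and columns in $I$ set to zero, and let $G'$ be the corresponding Gibbs measure. When $\|W\|\le K$, we have $|S\cdot(W-W')S|\le2K\sqrt\delta N$, and so $G\le e^{2\beta K\sqrt\delta N}G'$.

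If $S\sim G'$, the vectors $u^j=(W')^jS$ are independent of the deleted entries. Condition on $(W',S)$ with $\|W'\|\le K$. For a unit vector $v$ supported on $I$ and $j\le k$, the variable $v\cdot Wu^j$ is then sub-Gaussian with a bounded parameter. A net of at most $5^{\delta N}$ unit vectors shows that
$$\|(Wu^j)_I\|\le\eta'\sqrt N$$
fails with probability at most $5^{\delta N}e^{-\eta'^2N/C}$.

For fixed $\eta'$ and small $\delta$, this bound absorbs both the change from $G'$ to $G$ and the union over all $I$.

Now $u^j_I=0$ for $j\ge1$, and $\|u^0_I\|\le\sqrt{\delta N}$. Hence $\|Wu^j-u^{j+1}\|\le(\eta'+K\sqrt\delta)\sqrt N$. By induction, $\|W^jS-u^j\|\le C(\eta'+\sqrt\delta)\sqrt N$. Choosing $\eta'$ small and then $\delta$ small proves the lemma. ∎

*Proof of Theorem 3 in general.* Each of the statistics $A_k$, $|m|$ and $|N^{-1}\sum_if_i-cm|$ has the form $g(S,WS,\dots,W^kS)$. Here $g$ does not depend on $W$ and is uniformly Lipschitz for the norm $\|\cdot\|/\sqrt N$. Let $\bar X$ be the Gaussian limit of the statistic, and fix $\delta>0$.

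*Step 1: clipping.* Let $\tau$ be a bounded 1-Lipschitz function with bounded derivatives of all orders, equal to the identity on $[-M,M]$. Applying it coordinatewise, set
$$y^0=S,\qquad y^{j+1}=\tau(Wy^j),\qquad X=g(y^0,\dots,y^k).$$
When $\|W\|\le K$, at most $K^{2j}N/M^2$ coordinates of $W^jS$ exceed $M$ in absolute value. By Lemma 3 and induction, taking $M$ large makes each $\|y^j-W^jS\|/\sqrt N$ as small as we wish, outside an event of exponentially small probability. Choose $M$ so that, outside such an event, $X$ is within $\delta$ of the original statistic in both ensembles.

For Gaussian couplings, the event $|X-\bar X|>2\delta$ then has exponentially small probability. Since $X$ is bounded, for every small enough fixed $|\theta|$,
$$\frac1N\log\sum_SG(S)\,e^{\theta N(X-\bar X)}\le2\delta|\theta|+o(1)\quad\text{in probability}.\tag{16}$$

*Step 2: replacement.* We show that (16) also holds for the given couplings. Let $z^0=S$, and let $z^1,\dots,z^k$ have coordinates in a finite grid $\Gamma$ of mesh $\omega$ covering the range of $\tau$. For parameters $\lambda,\xi>0$, define
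$$\Omega(S,z)=\theta Ng(z)-\lambda\sum_{j<k}\|z^{j+1}-\tau(Wz^j)\|^2,\qquad\Xi(S)=\frac1\xi\log\sum_ze^{\xi\Omega(S,z)}.$$

Suppose that $\|W\|\le K$, and write the sum of squares as $Nr^2$. Then $|g(z)-X|\le Cr$. Rounding the vectors one after another produces a $z$ with $r\le C\omega$. Consequently
$$\big|\Xi(S)/N-\theta X\big|\le C\big(\lambda^{-1}+\omega+\lambda\omega^2+\xi^{-1}\log|\Gamma|\big).\tag{17}$$
The right side can be made arbitrarily small by choosing $\lambda$, $\omega$ and $\xi$ in that order.

An entry $W_{ij}$ affects at most $2k$ of the squared coordinates in $\Omega$, and the $z^j$ have bounded coordinates. So the first three derivatives in $W_{ij}$ of
$$\log\sum_S\exp\Big(\frac\beta2S\cdot WS+\frac{\beta J_0N}{2}m^2+\Xi(S)\Big)$$
are bounded uniformly in $N$ and $W$. Replacing the entries one at a time changes its mean by $O(N^2\cdot N^{-3/2})=o(N)$. By the Efron–Stein inequality, its variance is $O(N)$ in both ensembles. The same statements hold with $\Xi=0$. Together with (17), they transfer (16).

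Markov's inequality, applied for both signs of $\theta$, now gives $G(|X-\bar X|>3\delta)\to0$ in probability. Since $\delta$ was arbitrary, the proof is complete. ∎

## Discussion

One configuration, together with its couplings, determines the phase of the SK model. The mean field detects magnetic order, and $D$ detects replica symmetry breaking. In particular, $D$ distinguishes the mixed phase from the ferromagnet, which the three-cluster method of [4] does not do sharply. The limits are the same for all sub-Gaussian couplings. Within that class, this answers the first open question of [4].

Theorem 1 also gives exact values for the features used in [4]. In the paramagnet, $\operatorname{Var}(F)\to1+\beta^2$. In the ferromagnet with $\mu=\delta_q$,
$$\operatorname{Var}(F)\to1+\beta^2(1-q)^2(1+2q-m_*^2).$$

At $J_0=0$, Jensen's inequality shows that the limiting variance is at least $1+3e^2$, where $-e=-\bar A_1/2$ is the energy per spin. We have $e\ge e_0-T\log2$, where $-e_0$ is the ground-state energy per spin. With the published numerical value $e_0\approx0.7632$ [25], the limit exceeds $2.71$ for $T\le0.01$. The value $2.543\pm0.084$ fitted in [4] for that temperature range is therefore not the equilibrium value. A likely explanation is that the short runs used there end in metastable states.

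For Gaussian couplings, exact equilibrium is not needed. Suppose that, given $W$, the configuration is drawn from a law whose relative entropy with respect to $G$ is $o(N)$. Events of exponentially small Gibbs probability then still have vanishing probability, so all three theorems remain valid with convergence in probability.

Our results are asymptotic. They do not say how large $N$ must be to resolve a small value of $\bar D$ near a phase boundary. Several questions remain open:

- What are the fluctuations of $D$, especially on the de Almeida–Thouless line?
- Does (3) extend to exact ground states, with the zero-temperature Parisi order parameter?
- What replaces $D$ for mixed $p$-spin models or for correlated couplings?
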